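\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{theo}[intro]{Theorem}
\newtheorem{coro}[intro]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dive}{div}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\bS{\mathbb S}\def\CP{\mathbb{CP}}
\def\eps{\varepsilon}

\begin{document}
\title{Exotic spheres and blow-ups under spectral Ricci curvature assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho$ be the lowest eigenvalue of the Ricci tensor. We show that the volume sphere theorem fails under a lower bound on $\gamma\Delta+\rho$, however small $\gamma>0$ is. In dimension $n\ge5$, every homotopy sphere that bounds a parallelizable manifold has metrics with $\gamma\Delta+\rho\ge n-1$ and almost maximal volume. For $5\le n\le13$, a homotopy sphere has such metrics for every $\gamma$ exactly when its $\alpha$-invariant vanishes. We also prove that spectral lower bounds survive all blow-ups of K\"ahler manifolds with an arbitrarily small loss, and we deduce a characterization of rational surfaces.
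\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Much of comparison geometry remains true when a pointwise lower bound on the Ricci curvature is replaced by a lower bound on the Schr\"odinger operator $\gamma\Delta+\rho$. G.~Carron and C.~Rose \cite{CR} obtained in this way a diameter estimate, a Lichnerowicz estimate and the finiteness of the fundamental group. G.~Antonelli and K.~Xu \cite{AX1} then proved the sharp Bishop inequality: if $M^n$ is closed, $n\ge3$, $0\le\gamma\le\frac{n-1}{n-2}$ and $\gamma\Delta+\rho\ge n-1$, then the universal cover satisfies
\begin{equation}\label{bishop}
\vol\widetilde M\le\vol\bS^n .
\end{equation}

The next question is stability. When $\Ric\ge n-1$, almost maximal volume forces $M$ to be homeomorphic, and even diffeomorphic, to the sphere (G.~Perelman \cite{P1}, J.~Cheeger and T.~Colding \cite{CC}). The other hypothesis studied in \cite{CR} is a Kato bound on the negative part of $\rho$. Under a strong form of it, G.~Carron, I.~Mondello and D.~Tewodrose have recovered a large part of the Cheeger--Colding theory, including the differentiable stability of the torus \cite{CMT1,CMT2}. One might expect the same under spectral bounds when $\gamma$ is small. We show that this is false for every $\gamma>0$ and every $n\ge4$, and in several cases we determine exactly which manifolds occur.

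\subsection{}
Our Laplacian $\Delta$ is non-negative, $\rho(x)$ is the lowest eigenvalue of $\Ric_x$, and $\rho_-=\max\{0,-\rho\}$. For a closed connected manifold and $\gamma>0$, set
$$\lambda_\gamma(g)=\inf_{\phi\neq0}\frac{\int_M\gamma|d\phi|^2+\rho\,\phi^2}{\int_M\phi^2}.$$
This is a concave, hence continuous, function of $\gamma$. We call a closed manifold $N^n$ \emph{almost round} if for all $\gamma,\eta>0$ it has a metric with
$$\lambda_\gamma\ge n-1,\qquad \vol N\ge(1-\eta)\vol\bS^n,\qquad d_{GH}(N,\bS^n)\le\eta .$$

We write $\Theta_n$ for the group of homotopy spheres and $bP_{n+1}$ for the subgroup of those that bound parallelizable manifolds. The invariant $\alpha$ is Hitchin's obstruction to positive scalar curvature \cite{Hi}. A \emph{core metric} on $N$ is a metric with $\Ric>0$ on the complement of an embedded disc, for which the boundary sphere is round and strictly convex. Complex projective spaces have core metrics \cite{Bu}, and so does $\bS^a\times\bS^b$ for $a,b\ge2$ \cite{Re}.

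\subsection{}
The main result says that many manifolds can be attached at any point of any Riemannian manifold at almost no spectral cost.

\begin{theo}\label{A}
Let $N^n$, $n\ge4$, be a connected sum of closed manifolds of the following kinds:
\begin{enumerate}[i)]
\item homotopy spheres in $bP_{n+1}$, $n\ge5$;
\item homotopy spheres with $\alpha=0$, $5\le n\le13$;
\item manifolds of dimension $n\ge7$ with a semifree circle action whose fixed set is non-empty and of pure codimension four, and whose orbit space is diffeomorphic to $\bS^{n-1}$;
\item manifolds with a core metric.
\end{enumerate}
Let $(M^n,g)$ be closed, $x\in M$ and $\gamma,\eta>0$. Then $M\#N$ has a metric $g'$, equal to $g$ on $M\setminus B(x,\eta)$, such that
$$\lambda_\gamma(g')\ge\lambda_\gamma(g)-\eta,\qquad|\vol g'-\vol g|\le\eta,\qquad d_{GH}(g',g)\le\eta .$$
\end{theo}

\begin{coro}\label{B}
All the manifolds $N$ of Theorem \ref{A} are almost round. Moreover:
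\begin{enumerate}[i)]
\item A homotopy sphere of dimension $5\le n\le13$ is almost round if and only if its $\alpha$-invariant vanishes.
\item A closed smooth four-manifold is homeomorphic to an almost round one if and only if it is simply connected and either is not spin or has signature zero.
\end{enumerate}
\end{coro}

\begin{rems}
\begin{enumerate}
\item For a flat torus, Theorem \ref{A} gives metrics on $\mathbb T^n\#N$ with $\lambda_\gamma\ge-\eta$ that converge to $\mathbb T^n$ together with their volumes. So the topological stability theorem of \cite{CMT2} has no spectral version either.
\item Antonelli and Xu \cite{AX2} showed that strict spectral bounds are preserved by all connected sums when $\gamma>\frac{n-1}{n-2}$. This is outside the range of \eqref{bishop}.
\item The closest earlier results concern weighted manifolds. P.~Reiser and F.~Tripaldi \cite{RT} proved that positive Bakry--\'Emery curvature is preserved by connected sum with a manifold that has a core metric. The summand $\CP^2$ had appeared in the work of E.~Hupp, A.~Naber and K.-H.~Wang \cite{HNW}. Case iv) is the spectral counterpart of these results and is the easy part of the theorem. For small $\gamma$, spectral positivity is the stronger condition, by the conformal change used in \cite{CMT3}.
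\item The spheres in $bP_{n+1}$ have metrics with $\Ric>0$ by D.~Wraith \cite{Wr}. By \cite{CC}, on an exotic sphere such metrics cannot have almost maximal volume.
\item An almost round manifold is simply connected and admits positive scalar curvature. We do not know whether the converse holds for $n\ge5$, even for all homotopy spheres. We also do not settle Question 1 of \cite{ALS}, which asks for which $\gamma$ the condition $\lambda_\gamma\ge0$ implies the existence of some metric with $\Ric\ge0$.
\end{enumerate}
\end{rems}

The method works along submanifolds as well as at points, and it is compatible with K\"ahler geometry.

\begin{theo}\label{C}
Let $(M,\omega)$ be a compact K\"ahler manifold, $Z$ a compact complex submanifold of codimension at least two, and $\gamma,\eta>0$. The blow-up of $M$ along $Z$ has a K\"ahler form $\omega'$, equal to $\omega$ outside the $\eta$-neighbourhood of $Z$, with
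$$\lambda_\gamma(\omega')\ge\lambda_\gamma(\omega)-\eta,\qquad|\vol\omega'-\vol\omega|\le\eta .$$
\end{theo}

Under the pointwise Ricci bound of the Fubini--Study metric, a K\"ahler manifold of almost maximal volume is biholomorphic to projective space \cite{Zh}. Theorem \ref{C} shows that under the spectral bound, every iterated blow-up of projective space has metrics of almost that volume.

F.~Bei \cite{Be} proved that a compact K\"ahler manifold with $\lambda_\gamma>0$ for some $\gamma$ is rationally connected. For surfaces we obtain the converse.

\begin{coro}\label{D}
Let $\gamma>0$. A compact complex surface has a K\"ahler metric with $\lambda_\gamma>0$ if and only if it is rational.
\end{coro}

For $\gamma=0$ only the del Pezzo surfaces have such a metric.

Section 2 introduces the local models and shows how to insert them along a submanifold. Section 3 constructs models on exotic spheres and proves Theorem \ref{A} and Corollary \ref{B}. Section 4 treats the K\"ahler case.

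\section{Bubbles and spectral lower bounds}

\subsection{Bubbles}
A \emph{bubble} is a complete connected manifold $(F^c,h)$, $c\ge3$, together with an isometry from the complement of a compact set onto $\{|w|>R_0\}\subset\R^c$. For $t\ge R_0$ we put $F(t)=F\setminus\{|w|>t\}$. Adding a point at infinity, with the inversion as a chart, gives a closed smooth manifold $\widehat F$.

Let $\Gamma(F)$ be the least constant such that
$$\int_F\rho_-\phi^2\le\Gamma(F)\int_F|d\phi|^2\qquad\text{for all }\phi\in C_0^\infty(F).$$
It is invariant under scaling. A closed manifold $N$ is called \emph{invisible} if there are bubbles with $\widehat F\cong N$ and $\Gamma(F)$ arbitrarily small.

A connected manifold with one Euclidean end of dimension at least three satisfies the Euclidean Sobolev inequality. This remains true if it also has a compact boundary, on which no condition is imposed. In particular, for compact $U$ and compactly supported $\phi$,
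\begin{equation}\label{nonpar}
\int_U\phi^2\le C_U\int|d\phi|^2 .
\end{equation}
We will also use the following Hardy inequality.

\begin{lem}\label{hardy}
Suppose that the volume density $J$ of a metric $ds^2+k_s$ on $[s_0,\infty)\times Y$ satisfies $\partial_s\log J\ge\frac3{2s}$. Then $\int s^{-2}\phi^2\le16\int|d\phi|^2$ for every $\phi$ that vanishes for large $s$.
\end{lem}

\begin{proof}
We have $\partial_s(J/s)\ge J/(2s^2)$. Multiply by $\phi^2$ and integrate by parts. The boundary term at $s_0$ has the favourable sign, so $\frac12\int s^{-2}\phi^2\le2\int s^{-1}|\phi\,\partial_s\phi|$. The Cauchy--Schwarz inequality gives the result.
\end{proof}

\subsection{From a convex boundary to a bubble}
The next construction is a variant of Perelman's neck \cite{P2}. Here the cone is allowed to widen, provided that it does so slowly.

\begin{prop}\label{neck}
Let $W^c$, $c\ge3$, be compact and connected, with $\Ric\ge0$ and strictly convex boundary. Suppose that $\partial W$ is identified with $\bS^{c-1}$, and that its metric $k_0$ is joined to the unit round metric by a path $k_t$ of metrics with $\Ric>0$. Let $W_0$ be a compact subset of the interior and $\eta>0$.

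Then $F=W\cup([0,\infty)\times\bS^{c-1})$ has a bubble metric that is unchanged on $W_0$, with $\Gamma(F)<\eta$ and $\widehat F=W\cup D^c$. In particular, manifolds with a core metric are invisible.
\end{prop}

\begin{proof}
Choose $\kappa\in(0,1)$ so that the second fundamental form satisfies $\mathrm{II}>\kappa k_0$, and so that $\Ric(k_t)\ge(c-2)\kappa^2k_t$ for all $t$. Run through the metrics $\kappa^2k_t$, and then through the round metrics of radius between $\kappa$ and $1$. This gives a smooth family $\hat k_t$ that equals $\kappa^2k_0$ for $t\le1$, is the unit round metric for $t\ge2$, and satisfies $\Ric(\hat k_t)\ge(c-2)\hat k_t$. The cones over the $\hat k_t$ therefore have $\Ric\ge0$.

On $\{s\ge1/\kappa\}$ consider
$$h_L=ds^2+s^2\,\hat k_{\log(\kappa s)/L}.$$
It is an exact cone for $s\le e^L/\kappa$, and it is Euclidean for large $s$. On each annulus $\{s_1\le s\le2s_1\}$, the metric $s_1^{-2}h_L$ is within $C/L$ in $C^2$ of one of the cones above. Hence
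$$\rho\ge-\frac{C}{Ls^2},\qquad\partial_s\log J\ge\frac{c-1-C/L}{s}.$$
By Lemma \ref{hardy} on $\{s\ge e^L/\kappa\}$, we can fix $L$ so that this region contributes less than $\eta/2$ to $\Gamma$.

Attach $W$ along $s=1/\kappa$. In Fermi coordinates the glued metric is $dt^2+g_t$, where $g_t=\tilde g_t-|t|S$. Here $S=\mathrm{II}-\kappa k_0>0$, and $\tilde g_t$ is $C^1$ and piecewise smooth. In the layer $|t|<\sigma$, replace $|t|$ by a smooth convex function, and smooth $\tilde g_t$ while keeping its $C^2$ norm bounded.

The Ricci tensor of $dt^2+g_t$ equals $-\frac12(\operatorname{tr}g_t'')dt^2-\frac12g_t''$ plus terms that involve at most one $t$-derivative. As $S>0$, we get $\rho\ge-C$ in the layer, uniformly in $\sigma$. So the $L^{c/2}$ norm of $\rho_-$ over the layer tends to zero with $\sigma$. The metrics converge uniformly, so their Sobolev constants are bounded. For small $\sigma$ the layer thus contributes less than $\eta/2$.
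\end{proof}

\subsection{Inserting a bubble along a submanifold}\label{insertion}
Let $Z\subset(M^n,g)$ be a closed submanifold of codimension $c\ge3$, and let $(F^c,h)$ be a bubble. An \emph{insertion of $F$ along $Z$} is a family $(M_\eps,g_\eps)$ with proper maps $M_\eps\to M$ such that, for some $R>2R_0$, the following hold.
\begin{enumerate}[(a)]
\item The map is an isometry over $\{d(\cdot,Z)\ge R\eps\}$.
\item Each $x\in Z$ is the centre of coordinates $(z,w)\in\R^{n-c}\times\R^c$ in which $Z=\{w=0\}$. The preimage of the box $\{|z|\le a,|w|\le a\}$ is parametrized by $\{|z|\le a\}\times F(a/\eps)$, and $(z,w')$ corresponds to $(z,\eps w')$ for $|w'|\ge2R$. On this set, $\eps^{-2}g_\eps$ differs from the product metric $\eps^{-2}|dz|^2+h$ by a tensor whose $C^2$ norm tends to $0$ as $a\to0$ and $\eps/a\to0$, uniformly in $x$.
\end{enumerate}
We denote by $T_\eps$ the preimage of $\{d(\cdot,Z)\le2R\eps\}$.

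An orthonormal framing of the normal bundle gives an insertion. Write a tubular neighbourhood as $Z\times B^c$, and replace $Z\times B^c(R\eps)$ by $Z\times F(R)$ with the metric
$$g_Z+\eps^2h+\chi(|w|/\eps)\,\bigl(g-g_Z-|dw|^2\bigr).$$
Here $\chi=0$ on $[0,R/2]$ and $\chi=1$ near $R$. The last bracket is smooth and vanishes on $Z$, which gives (b).

\begin{prop}\label{key}
There is a constant $A_n$ with the following property. Given an insertion and $\Lambda>\Gamma(F)$, there are $\delta,C>0$ and a compact set $U\subset M\setminus Z$ such that, for all small $\eps$ and all $\phi$,
$$\int_{T_\eps}(\rho_-+\delta\eps^{-2})\phi^2\le A_n\Lambda\int_{M_\eps}|d\phi|^2+C\eps^{c-2}\int_U\phi^2 .$$
\end{prop}

\begin{proof}
By \eqref{nonpar}, we can choose $\delta>0$ so that $V=\rho_-(h)+2\delta\mathbf 1_{F(3R)}$ satisfies $\int V\phi^2\le\Lambda\int|d\phi|^2$ on $C_0^\infty(F)$.

Let $t\ge6R$, let $\phi$ be any function on $F(t)$, and let $\bar\phi$ be its mean on the annulus $\{t/2\le|w|\le t\}$. Cut off $\phi-\bar\phi$ in this annulus and use the Poincar\'e inequality there. We obtain
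\begin{equation}\label{neumann}
\int V\phi^2\le C_c\Lambda\int_{F(t)}|d\phi|^2+C_c\|V\|_{L^1}\,t^{-c}\int_{t/2\le|w|\le t}\phi^2 .
\end{equation}

By (b), we can fix $a$ so that the following hold in every box for small $\eps$. The metric $g_\eps$ is $2$-bi-Lipschitz to $|dz|^2+\eps^2h$. The set $T_\eps$ lies in $\{|z|\le a\}\times F(3R)$, and on it $\rho_-(g_\eps)+\delta\eps^{-2}\le\eps^{-2}V$.

Rescale \eqref{neumann} with $t=a/\eps$ and integrate in $z$. This proves the inequality in one box. The boxes centred at a maximal $a/4$-separated subset of $Z$ cover $T_\eps$, with multiplicity bounded in terms of $n$ if $a$ is small. Summing over them finishes the proof, with $U$ the union of the sets $\{|z|\le a,\ a/2\le|w|\le a\}$.
\end{proof}

\begin{cor}\label{closed}
If $M$ is closed, $\Lambda>\Gamma(F)$ and $\gamma'=\gamma-A_n\Lambda>0$, then
$$\liminf_{\eps\to0}\lambda_\gamma(g_\eps)\ge\lambda_{\gamma'}(g).$$
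\end{cor}

\begin{proof}
Let $u>0$ be the first eigenfunction of $\gamma'\Delta+\rho$ on $M$. It is $C^2$ because $\rho$ is Lipschitz. The vector field $X=-\nabla\log u$ satisfies
$$\gamma'(\dive X-|X|^2)+\rho=\lambda_{\gamma'}(g).$$
Cut $X$ off between the distances $R\eps$ and $2R\eps$ from $Z$. This gives a field $X_\eps$ on $M_\eps$ that equals $X$ outside $T_\eps$ and satisfies $\dive X_\eps-|X_\eps|^2\ge-C/\eps$ on $T_\eps$. Expanding $\int|\nabla\phi+\phi X_\eps|^2\ge0$ gives
$$\int|d\phi|^2\ge\int(\dive X_\eps-|X_\eps|^2)\phi^2 .$$
Multiply this by $\gamma'$ and add the inequality of Proposition \ref{key}. On $T_\eps$ the term $\delta\eps^{-2}$ dominates $C/\eps$, so
$$\int\gamma|d\phi|^2+\rho\phi^2\ge\bigl(\lambda_{\gamma'}(g)-C\eps^{c-2}\bigr)\int\phi^2 .\qedhere$$
\end{proof}

\begin{cor}\label{euclid}
If $M=\R^n$ and $\Lambda>\Gamma(F)$, then for small $\eps$ and $\phi\in C_0^\infty(M_\eps)$,
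$$\int_{M_\eps}\rho_-\phi^2+\delta\eps^{-2}\int_{T_\eps}\phi^2\le2A_n\Lambda\int_{M_\eps}|d\phi|^2 .$$
Consequently, let $N^c$ be invisible and let $Z\subset\bS^n$ be framed of codimension $c$. Replacing $Z\times D^c$ by $Z\times(N\setminus D^c)$ gives an invisible manifold. Connected sums of invisible manifolds are also invisible.
\end{cor}

\begin{proof}
We have $\rho=0$ outside $T_\eps$. The last term in Proposition \ref{key} is absorbed by \eqref{nonpar}, applied to the complement in $\R^n$ of a fixed thin tube around $Z$. For connected sums, insert two bubbles at two points and add the estimates.
\end{proof}

\section{Bubbles on exotic spheres}

\subsection{Semifree circle actions}
Let $\mu\colon\C^2\to\R^3$ be the quadratic Hopf map, normalized by $|\mu(v)|=|v|^2/2$, and let $\theta=\langle iv,dv\rangle/|v|^2$. Then
\begin{equation}\label{hopf}
|d\mu|^2=|v|^2|dv|^2-|v|^4\theta^2 .
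\end{equation}
Write $\xi=\mu(v)$. For $t>0$, the Taub--NUT metric on $\C^2$ is given by the Gibbons--Hawking ansatz
\begin{equation}\label{TN}
\Bigl(1+\frac t{2|\xi|}\Bigr)|d\xi|^2+t^2\Bigl(1+\frac t{2|\xi|}\Bigr)^{-1}\theta^2 .
\end{equation}
It is smooth and Ricci-flat.

Suppose that the circle acts semifreely, with a fixed set of codimension four. A neighbourhood of the fixed set is a disc bundle in a Hermitian bundle $E$ of rank two, on which the orbit map is the fibrewise map $\mu\colon E\to\mathfrak{su}(E)$. This defines the smooth structure of the orbit space.

\begin{thm}\label{circle}
The manifolds in Theorem \ref{A} iii) are invisible.
\end{thm}

\begin{proof}
We bend the product of $\R^{n-4}$ with \eqref{TN} along the fixed set, and we place the result inside a bubble that contains a large piece of this product. Constants denoted by $C$ depend only on the choices made in Step 1, and not on $t\in(0,1)$.

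\emph{Step 1: a family of metrics.}
Let $P$ be the equivariant connected sum, at fixed points, of $N$ with $\R^{n-4}\times\C^2$. Since $N/\bS^1$ is the standard sphere, there is an orbit map $\pi\colon P\to\R^{n-1}$ that equals $(z,v)\mapsto(z,\xi)$ over the complement of the unit ball $B_1$. The fixed set maps onto a submanifold $K$ of codimension three, which coincides with $\{\xi=0\}$ outside $B_1$. Put $r=d(\cdot,K)$.

By the uniqueness of tubular neighbourhoods, we may assume that $\mathfrak{su}(E)$ is identified isometrically with the Euclidean normal bundle of $K$, and is embedded near $K$ by the normal exponential map. Choose a unitary connection $D$ on $E$ that is trivial outside $B_1$.

With a partition of unity, choose a function $H\ge0$ on $\R^{n-1}\setminus K$, a symmetric tensor $q\ge0$ on $\R^{n-1}$, and a connection form $\theta$ on $P\setminus\pi^{-1}K$, such that
$$H=\frac1{2|\xi|},\qquad q=|D\xi|^2,\qquad\theta=\frac{\langle iv,Dv\rangle}{|v|^2}$$
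both near $K$ and outside $B_2$. With $g_0$ the Euclidean metric, set
$$g_t=\pi^*(g_0+tHq)+t^2(1+tH)^{-1}\theta^2 .$$
Outside $\pi^{-1}B_2$ this is the product of $\R^{n-4}$ with \eqref{TN}. Near the fixed set, \eqref{hopf} gives
\begin{equation}\label{smooth}
g_t=\pi^*g_0+t|Dv|^2-\frac t{t+|v|^2}\langle iv,Dv\rangle^2 ,
\end{equation}
so $g_t$ is a smooth metric on $P$.

\emph{Step 2: curvature.}
We claim that
\begin{equation}\label{small}
\sup_P\,(r+t)^2|\Ric(g_t)|\longrightarrow0\qquad(t\to0).
\end{equation}
Only points over $B_2$ matter.

First consider a point with $r\ge t$. On the ball of radius $r/2$ around its image, we have $|\nabla^jH|\le C_jr^{-1-j}$ and $|\nabla^jd\theta|\le C_jr^{-2-j}$. In a radial gauge, $\theta=d\tau+\beta$ with $|\nabla^j\beta|\le C_jr^{-1-j}$. Rescale the base by $1/r$ and use $t\tau/r$ as a local fibre coordinate. In these coordinates $r^{-2}g_t$ differs from the Euclidean metric by $O(t/r)$ in $C^2$. So $r^2|\Ric|\le C/A$ on $\{r\ge At\}$ when $A$ is large.

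Now fix $A$ and consider the region $\{r\le At\}$. Take normal coordinates $z$ on $K$ and a local unitary frame of $E$, and substitute $z=tz'$ and $v=\sqrt t\,v'$ in \eqref{smooth}. Then $t^{-2}g_t$ converges smoothly on compact sets, uniformly in the base point, to
$$|dz'|^2+|d\mu(v')|^2+|dv'|^2-\frac{\langle iv',dv'\rangle^2}{1+|v'|^2}.$$
This is the Ricci-flat product of $\R^{n-4}$ with \eqref{TN} for $t=1$. The claim follows.

\emph{Step 3: a uniform Hardy inequality.}
Let $Q=\{|z|\le3,\ |\xi|\le3\}$ and $S=Q\cap\{|z|\ge2\}$. We claim that
\begin{equation}\label{locH}
I(\phi):=\int_{\pi^{-1}Q}\frac{\phi^2}{(r+t)^2}\le C\int_{\pi^{-1}Q}|d\phi|^2+C\int_{\pi^{-1}S}\phi^2 .
\end{equation}
Replace $\phi$ by its quadratic mean over the orbits. This does not increase the energy and leaves the other two integrals unchanged. So we may assume that $\phi$ is a function on $Q$.

The image of the volume measure is comparable to $t(1+t/r)\,dx$, and $|d\phi|^2_{g_t}\ge C^{-1}(1+t/r)^{-1}|d\phi|_{g_0}^2$. Also $(1+t/r)(r+t)^{-2}\le r^{-2}$. Hence \eqref{locH} follows from
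$$\int_Qr^{-2}\phi^2\,dx\le C\int_Q|d\phi|_{g_0}^2\,dx+C\int_S\phi^2\,dx .$$
This last estimate combines the Hardy inequality in the three-dimensional normal discs of $K$ with the Poincar\'e inequality on $Q$.

\emph{Step 4: a bubble that contains the model.}
Let $\eta\in(0,1)$. By \eqref{small}, fix $t$ so that $\rho_-(g_t)\le\eta(r+t)^{-2}$.

In the metric \eqref{TN}, the level sets of $|\xi|$ are Berger spheres $b^2g_{\bS^2}+a^2\theta^2$. Both $a$ and $b$ have positive derivative in $|\xi|$, so these spheres are strictly convex. Moreover $a/b<2$, and the value $2$ corresponds to a round sphere. So they are joined to the round metric through metrics of positive curvature. Proposition \ref{neck} gives a bubble $F$ with $\Gamma(F)<\eta$ that contains the Taub--NUT ball $\{|\xi|\le4\}$. It is $\R^4$ with a metric changed on a compact set.

Choose a framed sphere $Z^{n-4}\subset\R^n$ that contains a flat unit disc on which the framing is constant. Insert $F$ along $Z$ and multiply the metric by $\eps^{-2}$. The result $G$ is $\R^n$ with a metric changed on a compact set. With $L=1/\eps$, it contains isometrically the product $\{|z|\le L\}\times\{|\xi|\le4\}$. Corollary \ref{euclid} gives $\delta>0$, independent of $L$, such that
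\begin{equation}\label{G}
\int_G\rho_-\psi^2+\delta\int_{|z|\le L,\,|\xi|\le3}\psi^2\le2A_n\eta\int_G|d\psi|^2,\qquad\psi\in C_0^\infty(G).
\end{equation}

Let $G'$ be obtained from $G$ by replacing $\{|z|\le3,|\xi|\le3\}$ with $(\pi^{-1}Q,g_t)$. The two metrics agree outside $\pi^{-1}B_2$. So $G'$ is a bubble, and $\widehat{G'}\cong N$.

\emph{Step 5: the estimate of $\Gamma(G')$.}
Let $\phi\in C_0^\infty(G')$, $\mathcal E=\int|d\phi|^2$ and $I=I(\phi)$. Choose a function $\chi$ that vanishes over $B_2$, equals $1$ outside $\pi^{-1}B_3$, and satisfies $|d\chi|\le2$. Then $\chi\phi$ is a function on $G$, and
$$\int_G|d(\chi\phi)|^2\le C(\mathcal E+I).$$

On $\{2\le|z|\le L,\ |\xi|\le3\}$ the volume density in the variable $s=|z|$ is $s^{n-5}$. Since $n\ge7$, Lemma \ref{hardy} applies to $\phi$ cut off between $|z|=L/2$ and $|z|=L$. Together with \eqref{G}, it gives
$$\int_{\pi^{-1}S}\phi^2\le C\mathcal E+\frac C{L^2}\int_{L/2\le|z|\le L,\,|\xi|\le3}\phi^2\le C\mathcal E+\frac C{\delta L^2}(\mathcal E+I).$$
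Substitute this in \eqref{locH} and take $L$ large. We get $I\le C\mathcal E$.

Outside $\pi^{-1}B_2$, the function $\rho_-$ vanishes wherever $\chi\ne1$. Using \eqref{G} once more,
$$\int_{G'}\rho_-\phi^2\le\eta I+\int_G\rho_-(\chi\phi)^2\le C\eta\,\mathcal E .$$
The constant $C$ does not depend on $\eta$, so $N$ is invisible.
\end{proof}

\begin{cor}\label{bP}
Every element of $bP_{n+1}$, $n\ge5$, is invisible.
\end{cor}

\begin{proof}
The group is trivial unless $n=2k-1\ge7$ \cite{KM}. By E.~Brieskorn \cite{Bri}, it is then generated by the link of the singularity $f(z)+u_1u_2=0$, $z\in\C^{k-1}$, where
\begin{align*}
f&=z_1^5+z_2^3+z_3^2+\dots+z_{k-1}^2&&\text{for even }k,\\
f&=z_1^3+z_2^2+\dots+z_{k-1}^2&&\text{for odd }k.
\end{align*}
Put $y=(|u_1|^2-|u_2|^2)/2$. The weighted dilations identify the link with
$$N=\{f(z)+u_1u_2=0,\ |z|^2+y^2=1\}.$$
The circle acts semifreely on $N$ by $(e^{i\tau}u_1,e^{-i\tau}u_2)$, with orbit map $(z,y)\colon N\to\bS^{n-1}$.

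The map $(-f,y)\colon\bS^{n-1}\to\R^3$ is a submersion along its zero set $K$. Near $K$ the orbit map is therefore $\mathrm{id}_K\times(u_1u_2,y)$, and $(u_1u_2,y)=\mu(u_1,\bar u_2)$. So Theorem \ref{circle} applies to the generator. Corollary \ref{euclid} gives its multiples.
\end{proof}

\subsection{Twisted spheres}
Let $\bS^3$ act orthogonally on $\R^n$. Let $\vartheta\colon\bS^{n-1}\to\bS^3$ be smooth, with $\vartheta(qx)=q\vartheta(x)q^{-1}$, and put $f(x)=\vartheta(x)x$. L.~Speran\c ca \cite{Sp}, generalizing the construction of Gromoll and Meyer, showed that the exotic $8$-sphere and an element of order three in $\Theta_{10}$ have the form $D^n\cup_fD^n$. We use his description by two commuting actions.

\begin{prop}\label{star}
For $n\ge6$, the map $f$ is a diffeomorphism and $D^n\cup_fD^n$ is invisible.
\end{prop}

\begin{proof}
Put $m=n-1$. By Proposition \ref{neck}, applied to a flat ball, it is enough to join the round metric to its pull-back by $f$ through metrics with $\Ric>0$.

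On the trivial principal bundle $\bS^m\times\bS^3$, consider the free action $q\star(x,a)=(qx,qa)$. Its orbit map is $(x,a)\mapsto a^{-1}x$. The gauge transformation $(x,a)\mapsto(x,\vartheta(x)^{-1}a)$ commutes with $\star$ and induces $f$ on the quotient. Hence $f$ is a diffeomorphism.

Let $\mathcal A_s$, $s\in[0,1]$, be the segment from the trivial connection to its pull-back by this gauge transformation. These connections are $\star$-invariant. The connection metrics with unit round base and round fibres of radius $\eps$ descend to metrics $k_{s,\eps}$ on the $\star$-quotient, and $k_{1,\eps}=f^*k_{0,\eps}$. The metrics $k_{0,\eps}$ are Cheeger deformations of the round metric. They have positive curvature and tend to the round metric as $\eps\to\infty$. It remains to show that $\Ric(k_{s,\eps})>0$ for all $s$ when $\eps$ is small.

Write vectors as $X+U\in\R^m\oplus\R^3$ in an orthonormal frame adapted to $\mathcal A_s$. In O'Neill's formulas \cite[9.28]{Bes}, the curvature tensor is the sum of those of the base and of the fibre, of bounded terms that are multiples of $\langle\Omega(X,Y),U\times V\rangle$, and of terms $O(\eps)$. Here $\Omega$ is the curvature of $\mathcal A_s$. So for orthonormal vectors $X+U$, $Y+V$ and small $\eps$, the sectional curvature is at least
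\begin{multline*}
|X\wedge Y|^2+\eps^{-2}|U\wedge V|^2-C|X\wedge Y|\,|U\wedge V|-C\eps\\
\ge\tfrac12\bigl(|X\wedge Y|^2+|U\wedge V|^2\bigr)-C\eps .
\end{multline*}
Passing to the $\star$-quotient does not decrease the curvature of horizontal planes.

Suppose that $\Ric>0$ fails along a sequence $\eps\to0$. After passing to a subsequence, the $\star$-horizontal spaces converge to an $m$-plane $\mathcal H\subset\R^m\oplus\R^3$. It contains a unit vector $X+U$ such that $X\wedge Y=0$ and $U\wedge V=0$ for all $Y+V\in\mathcal H$. If $X\ne0$, then $\dim\mathcal H\le4<m$, which is impossible. So $U\in\mathcal H\subset\R^m\oplus\R U$. The limit $\mathcal H^\perp$ of the orbit directions is then the sum of a line in $\R^m$ and a plane in $\R^3$.

Over $x$, the orbit directions are the vectors $\zeta x+\eps B\zeta$ with $\zeta\in\mathfrak{su}(2)$. The linear maps $B$ are uniformly bounded, and $|\zeta x|+|B\zeta|\ge C^{-1}|\zeta|$ because the action is free. The line in $\R^m$ therefore gives unit vectors $\zeta$ with $|\zeta x|/\eps\to\infty$. The plane in $\R^3$ gives orthonormal pairs $\zeta_1,\zeta_2$ with $|\zeta_ix|=o(\eps)$. Since the action on $\R^n$ is linear, also $|[\zeta_1,\zeta_2]x|=o(\eps)$. But $\zeta_1$, $\zeta_2$ and $\frac12[\zeta_1,\zeta_2]$ form an orthonormal basis of $\mathfrak{su}(2)$. This is a contradiction.
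\end{proof}

\subsection{Proofs of Theorem \ref{A} and Corollary \ref{B}}
We first show that the conclusion of Theorem \ref{A} holds for every invisible $N$. By the continuity of $\gamma\mapsto\lambda_\gamma(g)$, choose $0<\Lambda<\gamma/A_n$ with
$$\lambda_{\gamma-A_n\Lambda}(g)>\lambda_\gamma(g)-\eta .$$
Insert at $x$ a bubble with $\widehat F\cong N$ and $\Gamma(F)<\Lambda$. Corollary \ref{closed} gives the spectral estimate. The modified region has diameter $O(\eps)$ and volume $O(\eps^n)$, which gives the other two estimates. Taking $M=\bS^n$ and rescaling slightly shows that invisible manifolds are almost round.

An almost round manifold is simply connected, by \eqref{bishop}. Since $\operatorname{Scal}\ge n\rho$, its conformal Laplacian is positive as soon as $\lambda_\gamma>0$ and $n\gamma\le\frac{4(n-1)}{n-2}$. So it admits positive scalar curvature, and $\alpha=0$ if it is spin \cite{Hi}.

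Cases i), iii) and iv) of Theorem \ref{A} follow from Corollary \ref{bP}, Theorem \ref{circle} and Proposition \ref{neck}. Connected sums are covered by Corollary \ref{euclid}.

For case ii), note that the invisible spheres form a subgroup of $\ker\alpha\subset\Theta_n$ that contains $bP_{n+1}$. We use the known values of these groups \cite{KM}.
\begin{itemize}
\item For $n=5,6,7,11,12$, one has $\Theta_n=bP_{n+1}$.
\item For $n=8$ and $n=10$, $\ker\alpha$ is $\Z/2$ and $\Z/3$ respectively, and Proposition \ref{star} applies.
\item For $n=9$ and $n=13$, we use Bredon's pairing \cite{Bre}. Replace the normal discs of a framed sphere $\bS^k\subset\bS^{c+k}$, $k<c-1$, by punctured copies of $\Sigma\in\Theta_c$. The result is a homotopy sphere whose class in $\operatorname{coker}J$ is the product of the classes of $\Sigma$ and of the framed sphere. By Corollary \ref{euclid}, it is invisible if $\Sigma$ is.

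The exotic $8$-sphere and the non-trivially framed circle give the class $\eta\epsilon\ne0$ in $\operatorname{coker}J_9$, in Toda's notation. Together with $bP_{10}=\Z/2$, this sphere generates $\ker\alpha$, which has order four. The $10$-sphere of order three and a framed $\bS^3$ that generates the third stable stem give $\pm\alpha_1\beta_1$, which generates $\Theta_{13}=\Z/3$.
\end{itemize}
This proves Theorem \ref{A} and part i) of Corollary \ref{B}.

For part ii), the conditions are invariant under homeomorphism. They are necessary because a spin four-manifold of positive scalar curvature has signature zero. Conversely, by the theorems of Donaldson and Freedman, a closed smooth four-manifold that satisfies them is homeomorphic to $\bS^4$, to a connected sum of copies of $\bS^2\times\bS^2$, or to a connected sum of copies of $\CP^2$ with either orientation. All of these are invisible. \qed

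\section{K\"ahler manifolds}

\subsection{A K\"ahler bubble}
We use Calabi's ansatz \cite{Ca}. On $\C^m\setminus\{0\}$, $m\ge2$, let $\omega=\frac i2\partial\bar\partial\Phi(s)$ with $s=\log|w|^2$. Put $\tau=\Phi'(s)$ and write $\Phi''(s)=\varphi(\tau)$. The volume form is proportional to $\tau^{m-1}d\tau$, and $|d\tau|^2=4\varphi$. The eigenvalues of the Ricci tensor are
\begin{equation}\label{calabi}
\frac{2\psi}\tau\quad\text{and}\quad2\psi_\tau,\qquad\text{where }\psi=m-\tau^{1-m}(\tau^{m-1}\varphi)_\tau .
\end{equation}

\begin{lem}\label{kbubble}
For every $\eta>0$ there is a function $\Xi$ on $(0,\infty)$ with the following properties. It vanishes for large arguments, and $\Xi(x)-\log x$ is smooth on $[0,\infty)$. The form $\frac i2\partial\bar\partial\bigl(|w|^2+\Xi(|w|^2)\bigr)$ extends to a K\"ahler bubble metric on the blow-up of $\C^m$ at the origin, with $\Gamma<\eta$.
\end{lem}

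\begin{proof}
Take smooth functions $\beta\colon\R\to[1/m,1]$ and $\chi\colon\R\to[0,1]$ such that $(\beta,\chi)=(1/m,1)$ on $(-\infty,1]$ and $(\beta,\chi)=(1,0)$ on $[2,\infty)$. For $\tau\ge1$ and large $L$, put $\ell=L^{-1}\log\tau$ and
$$\varphi=\beta(\ell)\,\tau-\frac1m\chi(\ell)\,\tau^{1-m}.$$
Define $s$ by $ds=d\tau/\varphi$, normalized so that $s=\log\tau$ for large $\tau$. We can then take $\Phi=|w|^2$ near infinity.

Near $\tau=1$ we have $\tau^m=1+b|w|^2$ for some $b>0$. So $\Phi-\log|w|^2$ is a smooth function of $|w|^2$ with positive derivative at $0$. Hence the metric extends to the blow-up.

From \eqref{calabi},
$$\psi=m(1-\beta)-\frac{\beta'}L+\frac{\chi'\tau^{-m}}{mL}.$$
For $\tau\le e^L$ we get $\psi=m-1$, so $\rho\ge0$. For $\tau\ge e^L$ we get $\rho\ge-C/(L\tau)$ and $\varphi\ge\tau/(2m)$. The Hardy inequality
$$\int_{e^L}^\infty\tau^{m-2}\phi^2\,d\tau\le\frac4{(m-1)^2}\int_{e^L}^\infty\tau^m\phi_\tau^2\,d\tau$$
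then gives $\Gamma\le C/L$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
We may assume that $Z$ is connected, of complex codimension $m$. With a partition of unity, choose a function $\varrho$ near $Z$ that has the following form in holomorphic coordinates with $Z=\{w=0\}$:
$$\varrho=\sum h_{i\bar j}(z,w)\,w_i\bar w_j .$$
Here $h_{i\bar j}$ is smooth and equals the metric of the normal bundle along $Z$. This form is preserved by changes of such coordinates.

With $\Xi$ as in Lemma \ref{kbubble}, put
$$\omega_\eps=\omega+\frac i2\,\eps^2\,\partial\bar\partial\,\Xi(\varrho/\eps^2).$$
Since $\varrho/|w|^2$ is smooth and positive on the blow-up, $\omega_\eps$ extends to a smooth closed $(1,1)$-form there. It equals $\omega$ outside a tube of radius $O(\eps)$.

At each $x\in Z$, normalize the coordinates linearly so that $\omega(x)$ is Euclidean. Then $h_{i\bar j}(x)=\delta_{ij}$. Work in a box of size $a$ and dilate by $1/\eps$, writing $w=\eps w'$. Over $|w'|\le3R$, the function $\varrho/|w|^2$ is within $O(a+\eps)$ of $1$ in every $C^k$ norm on the blow-up. So $\Xi(\varrho/\eps^2)-\Xi(|w'|^2)$ is smooth and $O(a+\eps)$ in $C^4$. The form $\eps^{-2}\omega$ is within $O(a+\eps)$ of the Euclidean form in $C^2$.

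Thus $\omega_\eps$ is positive for small $\eps$, and it defines an insertion in the sense of \S\ref{insertion}, with $c=2m\ge4$. The spectral estimate follows from Corollary \ref{closed} and the continuity of $\lambda_\gamma$ in $\gamma$. The volume changes by $O(\eps^{2m})$. \qed

\subsection{Proof of Corollary \ref{D}}
If $\lambda_\gamma>0$, the surface is rationally connected by \cite{Be}, hence rational.

Conversely, every rational surface is an iterated blow-up of $\CP^2$, of $\CP^1\times\CP^1$, or of a Hirzebruch surface $\mathbb F_k$ with $k\ge2$. The first two have metrics with $\Ric>0$. By Theorem \ref{C}, it remains to treat $\mathbb F_k$.

Use Calabi's ansatz on $(\C^2\setminus\{0\})/\Z_k$ with
$$\tau=1+bx,\qquad\varphi=\frac{kb}2(1-x^2),\qquad x\in[-1,1],$$
where $b>0$ is small. At the endpoints, $\varphi=0$ and $\varphi_\tau=\pm k$, so the metric extends smoothly to $\mathbb F_k$ \cite{Ca}. By \eqref{calabi}, $\psi=2+kx+O(b)$ and $\psi_\tau=k/b+O(1)$. Hence $\rho=4+2kx+O(b)$.

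The first eigenfunction $\phi$ of $\gamma\Delta+\rho$ is $U(2)$-invariant, so it depends only on $x$. We have
$$|d\phi|^2=\frac{2k}b(1-x^2)\phi_x^2,\qquad\int_{-1}^1x\phi^2\,dx=\int_{-1}^1(1-x^2)\phi\,\phi_x\,dx .$$
The volume form is proportional to $(1+bx)\,dx$. The Cauchy--Schwarz inequality now gives $\lambda_\gamma\ge4-C(k,\gamma)\,b$, which is positive for small $b$. \qed

\end{document}
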